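\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{th:room}}
\newtheorem*{thmB}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sequenceability of Large Subsets of Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ordering of $k$ elements of a group, with partial products $s_0=1,s_1,\ldots,s_k$, is a $t$-\emph{weak sequencing} if $s_i\neq s_j$ for $1\leq |i-j|\leq t$. It is a \emph{sequencing} if this holds with $t=k-1$.

Costa and Della Fiore showed that $k$ non-identity elements have a $t$-weak sequencing once $k$ exceeds a Ramsey-type function of $t$. Recently Kuang and Wang showed that, in finite groups and for large $k$, one can make $s_1,\ldots,s_k$ distinct. We prove that there is an absolute constant $k_0$ such that any $k\geq k_0$ non-identity elements of any group, finite or infinite, have a sequencing. In particular, Alspach's conjecture on distinct and nonzero partial sums holds for all large sets.

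The method also gives an \emph{alternating parity} sequencing of every large balanced set which does not almost fill the subgroup it generates.
\end{abstract}

\section{Introduction}
Let $S$ be a set of $k$ non-identity elements of a group $G$, which we write multiplicatively. An ordering $(y_1,\ldots,y_k)$ of $S$ has partial products $s_0=1$ and $s_i=y_1\cdots y_i$. It is a $t$-\emph{weak sequencing} if $s_i\neq s_j$ for $1\leq|i-j|\leq t$, a notion introduced in \cite{CD}. It is a \emph{sequencing} if the only coincidence allowed is $s_0=s_k$. Finally, it is \emph{valid} if $s_1,\ldots,s_k$ are distinct.

Graham conjectured that valid orderings always exist in $\Z_p$. Alspach conjectured that, in a cyclic group, the partial sums can be made both distinct and nonzero provided that $S$ has nonzero sum. Both statements are contained in the conjecture that every finite set of nonzero elements of an abelian group is sequenceable (see \cite{AL,CDalt}).

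Suppose that a subgroup of index two of $G$ is given, and call its elements \emph{even} and the others \emph{odd}. A set is \emph{balanced} if exactly half of its elements are even, and an ordering has \emph{alternating parity} if consecutive terms have different parities. By combining Ramsey's theorem with a first moment argument, Costa and Della Fiore obtained:

\begin{thm}[\cite{CDalt}]\label{th:CD}
Let $G$ be a finite group and let $k$ be large enough in terms of $t$. Then every $k$-subset of $G\setminus\{1\}$ has a $t$-weak sequencing. If $G=N\rtimes\Z_2$ and the subset is balanced, the ordering can be chosen to have alternating parity.
\end{thm}

Much has been proved since. Graham's conjecture for large primes follows from the results of Bedert and Kravitz \cite{BK} on small sets, of Pham and Sauermann \cite{PS} on intermediate sets, and of M\"uyesser and Pokrovskiy \cite{MP} and Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser \cite{BBKMM} on dense sets. Bounds for weak sequencings in cyclic groups are given in \cite{CD26}, and approximate results for general groups in \cite{BFMPY,W}. Valid orderings of large subsets of finite abelian groups were found by Kuang and Wang \cite{KW1} and by Nguyen, Tran and Vu \cite{NTV}. The closest result to ours is the following.

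\begin{thm}[Kuang and Wang \cite{KW2}]\label{th:KW}
There is a constant $n_0$ such that every set of at least $n_0$ non-identity elements of a finite group has a valid ordering.
\end{thm}

A valid ordering may return to $s_0$ at any time, so it need not even be a $2$-weak sequencing. Sequencings are obtained in \cite[Theorem 1.6]{KW2} under the additional assumption that the image of $S$ in some abelian quotient contains a large dissociated set. Moreover, statements about finite groups do not transfer to all groups, because a finite part of a multiplication table need not embed in a finite group.

Here we control $s_0$, allow infinite groups, and prescribe parities. Our first result concerns sets that leave a little room in the subgroup they generate.

\begin{thm}\label{th:room}
There are absolute constants $\gamma>0$ and $k_1$ with the following property. Let $G$ be any group and let $S\subseteq G\setminus\{1\}$ have size $k\geq k_1$. Assume that $\langle S\rangle$ is infinite or has order at least $k+k^{1-\gamma}$. Then $S$ has a sequencing. If $S$ is balanced, it has an alternating parity sequencing.
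\end{thm}

The remaining sets are covered, without the parity condition, by the work on extremely dense sets in \cite{MP,BBKMM}. This leads to our main result.

\begin{thm}\label{th:main}
There is an absolute constant $k_0$ such that, for any group $G$, every subset of $G\setminus\{1\}$ of finite size $k\geq k_0$ is sequenceable. Hence it is $t$-weakly sequenceable for every $t<k$.
\end{thm}

Theorem \ref{th:main} contains Theorem \ref{th:KW}, which we do not use. It replaces the Ramsey-type threshold in the first assertion of Theorem \ref{th:CD} by $\max(k_0,t+1)$. For large $t$ this is optimal, since a zero-sum set of size $t$ in an abelian group has no $t$-weak sequencing.

We proceed as follows. In Section 2 we show that an ordering of almost all of $S$ can be completed, provided that its partial products avoid a sparse random set. In Section 3 we construct such orderings by means of hypergraph matchings. The two steps are combined in Section 4.

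\section{A Probabilistic Completion Procedure}
We treat both assertions of Theorem \ref{th:room} at once. For the first, let $d=1$ and regard $S$ as a single \emph{class}. For the second, let $d=2$ and let the classes consist of the even and of the odd elements of $S$. Elements of $S$ are called \emph{letters}, and elements of $G$ \emph{vertices}. When $d=1$, every word is considered alternating and every set balanced.

For a word $w$ we put $\pi_j=w_1\cdots w_j$. A \emph{path} is a sequence of distinct vertices $x,x\pi_1,x\pi_2,\ldots$ whose word $w$ is alternating and has distinct letters. We may assume that $G$ is countable. Throughout, $k$ is large and ``whp'' means with probability tending to $1$ as $k\to\infty$, uniformly in $G$ and $S$. We use Chernoff's bound and the bounded differences inequality freely.

Give each vertex an independent uniform \emph{label} in $[0,1]$. Since $G$ may be infinite, we cannot take union bounds over all vertices, and we use the following substitute. An \emph{exploration} is an adaptive, possibly randomized, procedure which reads $k^{O(1)}$ labels one at a time. A \emph{local property} is a family of events $\mathcal E(x)$, $x\in G$, such that $\mathcal E(x)$ is determined by the labels on $xB$ and fails with probability at most $\exp(-k^{\Omega(1)})$. Here $B\ni1$ is a fixed set of size $k^{O(1)}$.

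\begin{prop}\label{local}
Given an exploration and a local property, whp the property holds at every vertex whose label is read.
\end{prop}
\begin{proof}
Add $x$ to a list when the exploration is about to read a label in $xB$ for the first time. Given the history, the labels on $xB$ are at that moment still independent and uniform. Thus each entry of the list fails with probability at most $\exp(-k^{\Omega(1)})$. The list has $k^{O(1)}$ entries and contains every vertex that is read.
\end{proof}

From now on an exploration stops if a local property that it needs fails.

A random set $V$ is $\kappa$-\emph{spread} if $\PP(J\subseteq V)\leq\kappa^{-|J|}$ for every set $J$. We recall the following consequence of the theorem of Frankston, Kahn, Narayanan and Park.

\begin{thm}[\cite{FKNP}]\label{spread}
There is an absolute constant $K$ with the following property. Let $V$ be a $\kappa$-spread random subset of a finite set $X$, always of size at most $m$, where $m\geq2$. If $p\geq p_0:=K\kappa^{-1}\log m$, then a $p$-random subset of $X$ contains a possible value of $V$ with probability at least $1/2$.
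\end{thm}

A $p$-random set can be coupled so as to contain $\lfloor p/p_0\rfloor$ independent $p_0$-random sets. Therefore the failure probability is in fact at most $2^{-\lfloor p/p_0\rfloor}$.

As in \cite{CDalt}, we keep for the end a set without short relations (compare also the dissociated sets of \cite{BK}). Put $L=24$. Call $T\subseteq S$ \emph{generic} if every word of length at most $2L$ in the letters of $T$ and their formal inverses, in which some letter occurs exactly once, has product different from $1$. Then:
\begin{itemize}
\item[(G1)] the product of a word of at most $L$ distinct letters of $T$, possibly empty, determines its set of letters;
\item[(G2)] $|xT\cap x'T|\leq2$ for $x\neq x'$.
\end{itemize}
For (G2), note that two different solutions $xa=x'b$ and $xa'=x'b'$ give $ab^{-1}b'a'^{-1}=1$, which forces $(a',b')=(b,a)$.

Suppose that a path from $u$ to $v$ uses exactly the letters of $S\setminus T$. Given an ordering $w=(w_1,\ldots,w_m)$ of $T$, we place $w_m$ before the path and $w_1,\ldots,w_{m-1}$ after it. The new vertices form the set
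\[
V(w)=\{uw_m^{-1}\}\cup V'(w),\qquad V'(w)=\{v\pi_1,\ldots,v\pi_{m-1}\}.
\]
Call $w$ \emph{simple} if these $m$ vertices are distinct, except that $uw_m^{-1}=v\pi_{m-1}$ is allowed. In the next proof, the idea of discarding the longest gap also appears in the joint anticoncentration estimates of \cite{PS,NTV}.

\begin{prop}\label{tail}
Let $T$ be a balanced generic set of sufficiently large size $m$, and let $u,v\in G$. Let $w$ be a uniformly random alternating ordering of $T$ with prescribed first class. Then $w$ is simple with probability $1-O(m^{-1/4})$, each vertex belongs to $V(w)$ with probability at most $m^{-1/3}$, and $V(w)$ is $m^{1/300}$-spread.
\end{prop}
\begin{proof}
For $1\leq j\leq m-1$, let $P$ be a product of $j$ letters of the form $w_{i+1}\cdots w_{i+j}$ or $w_1\cdots w_{j-1}w_m$. We claim that, for every $x\in G$,
\begin{equation}\label{anti}
\PP(P=x)=O(m^{-1/2}),\qquad\text{and}\qquad \PP(P=x)=O(m^{-3})\ \text{ if } L<j\leq m-m^{1/8}.
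\end{equation}
For the second bound, reveal all the letters of $P$ except the first $L$. Each class still has $\Omega(m^{1/8})$ unrevealed letters, and by (G1) at most $L!$ assignments give $P=x$. So the probability is $O(m^{-L/8})$.

For the first bound, if $j\leq m/2+1$, revealing all the letters of $P$ but one gives $O(1/m)$. Otherwise fix a position not occurring in $P$, and let $z$ be its letter. Let $I$ be the set of positions of the same class among the first $\lfloor m/2\rfloor$ positions of $P$. For $i\in I$ let $P_i$ be the value of $P$ after $w_i$ and $z$ are exchanged. Each $P_i$ is distributed as $P$. For $i<i'$, the equality $P_i=P_{i'}$ reads
\[
z\,w_{i+1}\cdots w_{i'-1}\,w_{i'}=w_i\,w_{i+1}\cdots w_{i'-1}\,z .
\]
This determines $w_i$ from at most $m/2+1$ other letters, and has probability $O(1/m)$. Hence the number $Y$ of $i\in I$ with $P_i=x$ satisfies $(\E Y)^2-\E Y\leq\E\,Y(Y-1)=O(m)$. Since $\E Y=|I|\,\PP(P=x)$ and $|I|=\Omega(m)$, we obtain \eqref{anti}.

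Summing \eqref{anti} over $j$ gives $\PP(x\in V(w))=O(m^{-3/8})$. The same bound holds for the probability that $\pi_jw_m=v^{-1}u$ for some $j\leq m-2$. No nonempty interval of at most $L$ letters has product $1$, and only $O(m^{1/4})$ intervals are longer than $m-m^{1/8}$. So some proper interval has product $1$ with probability $O(m^2m^{-3}+m^{1/4}m^{-1/2})$. This proves the first two assertions.

Now let $J$ be a set of size $s$, with $3\leq s<m$, and put $\Lambda=\max(s,\sqrt m)$. If $J\subseteq V'(w)$, then $J$ has an enumeration $x_i=v\pi_{t_i}$ with $t_1<\cdots<t_s$. Fix the enumeration and the times. The times cut the $m$ positions into $s+1$ intervals, and the products of the $s-1$ inner ones are prescribed. Choose a longest interval and discard its condition, if it has one. In every other inner interval, of length $g$ say, mark the first $\min(g,L)$ positions. Let $M\geq s-2$ be the number of marked positions.

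Reveal all the letters except those in marked positions or in the longest interval. By (G1), each marked group has at most $L!$ admissible assignments. If class $e$ has $M_e$ marked positions and $n_e$ positions in the longest interval, a given assignment of all the marked positions has probability at most
\[
\prod_e\frac{n_e!}{(n_e+M_e)!}\leq\Big(\frac6\Lambda\Big)^{M}.
\]
Indeed, $n_e\geq\sqrt m/5$ if $s\leq\sqrt m$, while $\prod_eM_e!\geq M!/2^M\geq(s/6)^M$ if $s>\sqrt m$. Thus each retained interval of length $g$ contributes a factor $O(\Lambda^{-\min(g,L)})$.

We sum over enumerations and times. There are at most $m^5$ choices for $t_1$, for $x_s$, and for the ends and length of the discarded inner interval. Every other $x\in J$ chooses its successor and a gap $g$. If $g=1$, the successor is one of the $\delta(x):=|xT\cap J|$ elements of $xT\cap J$. Hence $x$ contributes in total
\[
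O\big(\delta(x)\Lambda^{-1}+s\Lambda^{-2}+sm\Lambda^{-L}\big)=O\big((\delta(x)+1)/\Lambda\big).
\]
By (G2) we have $\sum_{y\in J}\binom{|yT^{-1}\cap J|}{2}\leq s^2$, and so $\sum_{x\in J}\delta(x)=O(s^{3/2})$. Inserting the factors of the at most two exceptional vertices costs at most $\Lambda^2\leq m^2$. The AM--GM inequality now gives, for an absolute constant $C$,
\[
\PP(J\subseteq V'(w))\leq m^7\big(C\sqrt s/\Lambda\big)^s\leq m^7\big(Cm^{-1/4}\big)^s .
\]
If $J\subseteq V(w)$, then at least $|J|-1$ of its elements lie in $V'(w)$. So for $100\leq|J|\leq m$ we get $\PP(J\subseteq V(w))\leq m^{9-|J|/5}\leq m^{-|J|/10}$. For $1\leq|J|<100$ it suffices to use $m^{-1/3}\leq m^{-|J|/300}$.
\end{proof}

We can now prove the completion result. Its first two steps follow the scheme of iterative absorption (see \cite{BKLO}). Put $\alpha=10^{-5}$.

\begin{prop}\label{complete}
There is an absolute constant $q_0\in(0,10^{-2})$ with the following property. Let $k^{-\alpha/100}\leq q\leq q_0$ and $c_0\in S$. Then there is a balanced set $R\subseteq S\setminus\{c_0\}$, with $|R|\leq3q^{10}k$, such that the following holds for large $k$.

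Let $U$ be a fixed set of at most $2k$ vertices. Suppose that an exploration finds, with probability at least $1/2$, a path which starts in $U$, has all its labels greater than $q$, uses no letter of $R$, and omits at most $q^{13}k$ letters of $S\setminus R$. Then $S$ has an alternating sequencing.
\end{prop}
\begin{proof}
STEP 1: the reserved letters. For $i\geq1$ put
\[
r_i=\lfloor2^{-i}q^{10}k\rfloor,\qquad q_i=\frac{q}{10i^2},\qquad\theta_i=\frac{q_i^2}{10^4},\qquad M_i=\Big\lceil\frac{100}{q_i\theta_i}\Big\rceil .
\]
Let $I$ be the last index with $r_I\geq k^\alpha$. Note that $q_i^6r_i\geq k^{\alpha/2}$ for $i\leq I$. Choose uniformly at random disjoint sets $R_1,\ldots,R_I,R_*\subseteq S$, where $R_i$ has $r_i$ letters of each class and $R_*$ has $\lceil k^{1/100}\rceil$ letters of each class. Their union $R$ has size at most $3q^{10}k$, and it avoids $c_0$ with probability at least $1/2$.

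Whp $R_I\cup R_*$ is generic. Indeed, there are $O(k^{0.48})$ formal words to consider, and each has product $1$ with probability $O(1/k)$. Also, whp
\begin{equation}\label{sparse}
|gR_i\cap R_i|\leq\theta_ir_i/M_i\qquad\text{for all }g\neq1\text{ and }i\leq I.
\end{equation}
To see this, note that each pair $\{a,ga\}\subseteq S$ meets at most two others. So if \eqref{sparse} fails, $R_i$ contains $b=\lfloor\theta_ir_i/(3M_i)\rfloor=\Omega(q_i^5r_i)$ disjoint such pairs. This has probability at most
\[
\binom kb\Big(\frac{2r_i}k\Big)^{2b}\leq\Big(\frac{11r_i^2}{kb}\Big)^b\leq\big(O(2^{-i}i^{10}q^5)\big)^b\leq2^{-b}
\]
when $q_0$ is small, and only $k^2$ values of $g$ matter. Fix sets with all these properties.

Using disjoint subintervals of $[0,q]$, define through the labels disjoint random vertex sets $F$, $Q_i$, $Q_i'$ $(i\leq I)$ of densities $q/2$, $q_i$, $q_i$. The following is a local property of $x$. For every $i\leq I$:
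\begin{itemize}
\item[(a)] for every $c\in S$, each class has at least $q_i^2r_i/4$ letters $a\in R_i$ with $xa,xac\in Q_i'$;
\item[(b)] each class has at least $M_i$ letters $a\in R_i$ with $xa\in Q_i$;
\item[(c)] $|xAB\cap Q_i|\geq3r_i$ for all $A,B\subseteq R_i$ with $|A|=M_i$ and $|B|\geq\theta_ir_i$.
\end{itemize}
Here (a) and (b) follow from Chernoff's bound, applied in (a) to $r_i/3$ disjoint pairs $\{xa,xac\}$. In (c), \eqref{sparse} and inclusion--exclusion give $|AB|\geq M_i\theta_ir_i/2$, so the mean is at least $50r_i$. The failure probability is then at most $e^{-6r_i}$, and there are at most $16^{r_i}$ pairs $(A,B)$.

\medskip
STEP 2: reduction to a generic set. We continue the exploration and extend the path in stages $i=1,\ldots,I$. By Proposition \ref{local}, we may use (a)--(c) at every end vertex. At the start of stage $i$, the unused letters will be those of $R_i\cup\cdots\cup R_I\cup R_*$, together with a set $D_i$ of size at most $q_i^2r_i/40$. For $i=1$ this holds by hypothesis, as $q_0$ is small.

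First we append the letters $c\in D_i$ one at a time. Each is preceded by one letter of $R_i$, or by two if alternation requires it, and all the new vertices are taken in $Q_i'$. In total we use at most $2|D_i|$ letters of $R_i$ and $3|D_i|$ vertices of $Q_i'$. These exclude at most $8|D_i|<q_i^2r_i/4$ of the options in (a), so we never get stuck.

Next we append letters of $R_i$, with new vertices in $Q_i$, until at most $q_{i+1}^2r_{i+1}/40$ of them are unused. These will form $D_{i+1}$. Since the path is alternating, the numbers of unused letters of $R_i$ in the classes differ by at most one. So until we stop, each class has at least $2\theta_ir_i$ of them.

Let $x$ be the current end. Call $a\in R_i$ \emph{available} if it is unused, it has the class required next, and $xa$ is a vertex of $Q_i$ off the path. By (b), there are initially $M_i$ available letters, and we show that this can be maintained. Let $A$ be a set of $M_i$ available letters, and let $B$ consist of the unused letters of $R_i\setminus A$ in the class that comes after. Then $|B|\geq\theta_ir_i$. The path has at most $2r_i$ vertices in $Q_i$, so by (c) at least $r_i$ vertices of $xAB\cap Q_i$ are off the path. For some $a\in A$, at least $r_i/M_i\geq M_i$ of them lie in $xaB$. We append this $a$.

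After stage $I$, delete the last edge if this is needed to make the set $T$ of unused letters balanced. We have a path from some $u\in U$ to some $v$ which avoids $F$, and $R_*\subseteq T\subseteq R_*\cup R_I$. Let $e$ be the class of its first letter. It now suffices to find a simple alternating ordering $w$ of $T$, with first class $e$, such that $V(w)\subseteq F$. If there is none, we say that the tuple $(u,e,T,v)$ \emph{fails}.

\medskip
STEP 3: the last letters. Consider all tuples with $u\in U$, $v\in G$, and $T$ balanced with $R_*\subseteq T\subseteq R_*\cup R_I$. Put $m=|T|\geq k^{1/100}$ and $\tau=q/20$. At any moment of the whole exploration, call an ordering $w$ \emph{alive} for a tuple if it is simple and all the vertices of $V(w)$ read so far lie in $F$. By Proposition \ref{tail}, the proportion of alive orderings starts at $1-o(1)$, and each reading lowers it by at most $m^{-1/3}<\tau$.

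Declare a tuple \emph{critical} when this proportion first drops below $2\tau$. If the tuple produced in Step 2 is not yet critical at the end, declare it critical then. In either case the proportion is at least $\tau$ at the moment of declaration. For a uniformly chosen alive $w$, the unread part of $V(w)$ is therefore $\tau m^{1/300}$-spread. On the unread vertices $F$ is still $(q/2)$-random. Since $m^{1/300}\geq k^{3\alpha}$, Theorem \ref{spread} shows that the tuple fails with conditional probability at most $2^{-k^{2\alpha}}$.

It remains to count the critical tuples. Whp, for every $u\in U$, a proportion at least $q/4$ of the letters $a$ in each class of $R_*$ satisfy $ua^{-1}\in F$. Then $\PP_w(uw_m^{-1}\in F)\geq4\tau$ for every tuple. Let $Z$ be the set of all vertices read. A tuple whose alive proportion drops below $2\tau$ must satisfy
\[
\PP_w\big(V'(w)\cap Z\neq\emptyset\big)\geq4\tau-2\tau-O(m^{-1/4})\geq\tau .
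\]
For fixed $(u,e,T)$, the sum of the left-hand side over all $v\in G$ is at most $m|Z|$. As $|R_I|\leq5k^\alpha$, there are whp at most $N_0=k^{O(1)}2^{5k^\alpha}$ critical tuples. The probability that one of the first $N_0$ tuples declared critical fails is at most $N_02^{-k^{2\alpha}}=o(1)$. So, with positive probability, Step 2 produces a tuple which does not fail.
\end{proof}

\section{A Hypergraph Matching Approach}
We now construct the paths required by Proposition \ref{complete}. Our tool is the following theorem of Delcourt and Postle, stated here without forbidden configurations.

\begin{thm}[{\cite[Theorem 2.6]{DP}}]\label{DP}
For every integer $r\geq2$ and every $b>0$ there are $a>0$ and $D_0$ such that the following holds for $D\geq D_0$. Consider a multi-hypergraph on a disjoint union $X\cup Y$, in which every edge has at most $r$ vertices, exactly one of them in $X$. Suppose that the degrees in $X$ are at least $(1+D^{-a})D$, the degrees in $Y$ are at most $D$, and any two vertices lie in at most $D^{1-b}$ common edges. Then some matching covers $X$.
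\end{thm}

Say that $S$ is $\eps$-\emph{far} if $|S\triangle H|>\eps|S|$ for every finite subgroup $H$. Consider a random alternating word whose letters are independent and uniform in their classes. Say that $S$ is $\eps$-\emph{thin} if, for either choice of the first class,
\[
\sum_{j=1}^8\PP(\pi_j=y)\leq\frac{8(1-\eps)}{|S|}\qquad\text{for all }y\in G .
\]
The next proposition rests on the classical fact that an almost closed set is close to a subgroup, which goes back to Fournier \cite{F}.

\begin{prop}\label{thin}
For every $\eps>0$ there is $\eps'\in(0,1/2]$ such that every balanced $\eps$-far set is $\eps'$-thin.
\end{prop}
\begin{proof}
Suppose that the $\eps'$-thinness of $S$ fails at $y$. In this proof $o(1)$ refers to $\eps'\to0$. We put $h=|S|/d$, and write $X\approx Y$ for $|X\triangle Y|=o(h)$. We must find a subgroup $H\approx S$.

We always have $\PP(\pi_j=y)\leq1/h$. Call $j$ \emph{tight} if this probability is $(1-o(1))/h$. If $d=1$, all $j\leq8$ are tight. If $d=2$, then $\pi_j$ has the parity of $y$ for exactly four indices, and these are tight. They form one of the sets $\{1,4,5,8\}$, $\{2,3,6,7\}$, $\{1,2,5,6\}$, $\{3,4,7,8\}$. In every case, the tight indices $j\geq2$ include two that differ by $1$ and two that differ by $4$.

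Let $A$ and $B$ be the classes of $w_1$ and $w_2$. Some $j\geq3$ is tight, so $\PP(\pi_3=z)\geq(1-o(1))/h$ for some $z$. Thus $ab\in Z:=zA^{-1}$ and $ba\in A^{-1}z$ for almost all $(a,b)\in A\times B$. Choose $A_0\subseteq A$, with $A_0\approx A$, such that $aB\approx Z$ uniformly for $a\in A_0$. Put $K=A_0^{-1}A_0$.

Since $\sum_x|xB\cap Z|=h^2$, at most $(1+o(1))h$ elements $x$ satisfy $xB\approx Z$. For $g\in KK$, both $A_0$ and $A_0g$ consist of such elements. Hence they intersect, and $g\in K$. So $K$ is a subgroup, and $A\approx aK$ for $a\in A_0$. Moreover,
\[
\sum_{b\in B}|Kb\cap B|=\sum_{g\in K}|gB\cap B|=(1-o(1))h^2,
\]
so $B\approx Kb$ for some $b$. Symmetrically, $B$ is close to a left coset, and $A$ to a right coset, of a subgroup $K'$. By Lagrange's theorem, two cosets sharing more than half of the elements of each are equal. Therefore
\[
A\approx\bar A:=aK=K'a,\qquad B\approx\bar B:=Kb=bK'.
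\]

The product $C_j=\bar A\bar B\bar A\cdots$ of $j$ factors is a left coset of $K$ or $K'$, and the next factor is a right coset of the same subgroup. For $j\geq2$, the probability that $\pi_j=y$ while some letter lies outside its coset is $o(1/h)$, as one sees by solving for another letter. So $y\in C_j$ for all tight $j\geq2$.

From $y\in C_j\cap C_{j+1}$ we deduce that one of $\bar A,\bar B$ is a subgroup, and so equals $K=K'$. If $d=1$, this gives $S\approx K$. If $d=2$, the other coset has the form $cK=Kc$, and $y\in C_j\cap C_{j+4}$ gives $c^2\in K$. Then $K\cup Kc$ is a subgroup close to $S$.
\end{proof}

For thin sets we distinguish two cases. If products of two letters take many values, a greedy construction works. Otherwise a short word can be rerouted in many ways. We then fix every $\ell$-th vertex by a random walk, and fill all the gaps simultaneously.

\begin{prop}\label{bulk}
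Fix $\eps,\eta\in(0,1/2]$ and put $\sigma=\eps/4$. Call a vertex a \emph{station} if its label exceeds $1-\sigma$. Let $S$ be a balanced $\eps$-thin set of size $k$. Any exploration which has found a station $x_0$ can be continued so that, whp, it finds a path from $x_0$ with prescribed first class, at least $(1-\eta)k$ letters, and all labels greater than $\sigma$.
\end{prop}
\begin{proof}
Call a vertex \emph{inner} if its label lies in $(\sigma,1-\sigma]$. This has probability $\beta=1-\eps/2$. Put $h=k/d$ and $\xi=\min(\eps,\eta)/20$. Fix a multiple $\ell$ of $8$ with $\ell\geq10/(\sigma\xi)$, and put $\rho=\xi/(10\ell)$. For consecutive classes $A,B$, call $(a,b)\in A\times B$ \emph{poor} if at most $k^{1/4}$ pairs of $A\times B$ have product $ab$.

\medskip
CASE 1: for some consecutive classes $A,B$, at least $\rho h^2$ pairs are poor. Put $\rho'=\rho\eta^2/1000$. By averaging, there are disjoint sets $A_0\subseteq A$ and $B_0\subseteq B$ of size $\lfloor\eta k/10\rfloor$ which span at least $2\rho'k^2$ poor pairs. Let $A_1$ consist of the letters of $A_0$ with at least $\rho'k$ poor partners in $B_0$. Then $|A_1|\geq\rho'k$. Fix an even $\ell'\geq10/(\sigma\rho')$. The following is a local property of $x$:
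\begin{itemize}
\item[(i)] each of $xA_1$ and $xB_0$ contains at least $\sigma\rho'k/2$ stations;
\item[(ii)] for all $A',B'\subseteq S$ with $|A'B'|\geq k^{3/2}$ and every word $W$ of length $\ell'$, there are $k+2$ disjoint walks with word $W$ which start in $xA'B'$ and have only inner vertices.
\end{itemize}
For (ii), select $k^{3/2}/(\ell'+1)^2$ disjoint walks and apply Chernoff's bound. The failure probability $\exp(-\Omega(k^{3/2}))$ beats the $4^kk^{\ell'}$ choices of $(A',B',W)$.

If the prescribed first class is not $A$, begin with a step to a station of $x_0B_0$. Then append blocks $(a,b,W)$ as follows. The word $W$ is the word of a path of length $\ell'$ which starts in class $A$ and consists of unused letters outside $A_0\cup B_0$. It can be chosen greedily as long as each class has $2\ell'$ such letters. There will be at most $k/\ell'$ blocks, each containing one station.

Let $x$ be the current end. By (i), the set $A'$ of unused $a\in A_1$ for which $xa$ is a station off the path has size at least $\sigma\rho'k/4$. Let $B'$ be the unused part of $B_0$. Then $A'\times B'$ contains $\Omega(k^2)$ poor pairs, so $|A'B'|=\Omega(k^{7/4})$. One of the walks in (ii) avoids the current path, and this gives the next block. When we stop, at most $|A_0|+|B_0|+O(1)\leq\eta k$ letters are unused.

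\medskip
CASE 2: for all consecutive classes, fewer than $\rho h^2$ pairs are poor. Consider the alternating words of length $\ell$ with the prescribed first class. All but $O(k^{\ell-1})$ of these $h^\ell$ words have distinct letters and distinct partial products $\pi_0,\ldots,\pi_\ell$, and we discard the others. Let $\Omega(x)$ be the set of words for which $x\pi_1,\ldots,x\pi_{\ell-1}$ are inner and $x\pi_\ell$ is a station. Put $\Lambda=\sigma\beta^{\ell-1}h^\ell$. The following is a local property of $x$:
\begin{itemize}
\item[(P1)] $|\Omega(x)|=(1+o(1))\Lambda$, and at most $(\ell\rho+o(1))\Lambda$ of its words contain a poor pair of consecutive letters;
\item[(P2)] each vertex is an inner vertex of at most $(1+o(1))\Lambda(1-\eps)\ell/(\beta k)$ words of $\Omega(x)$, and is the end of at most $(1+o(1))\Lambda/(\sigma h)$ of them;
\item[(P3)] each letter occurs in at most $(1+o(1))\Lambda(\ell+1)/k$ words of $\Omega(x)$.
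\end{itemize}

To verify this, note first that the bounds in (P1) hold in expectation. The label of one vertex affects $O(k^{\ell-1})$ words, and these influences sum to $O(k^\ell)$. So a deviation of $k^{\ell-1/4}$ has probability $\exp(-\Omega(\sqrt k))$. For (P2) we condition on the label of the given vertex. The expectations are then as required, by thinness applied to $\ell/8$ successive groups of steps. The influences are $O(k^{\ell-2})$ and sum to $O(k^{\ell-1})$, so a deviation of $k^{\ell-5/4}$ is equally unlikely. The same estimate applies to the occurrences of a letter $c$ in a given position other than the first, whose expected number is at most $\Lambda/h$. For the first position we condition on the label of $xc$, and obtain at most $\Lambda/(\beta h)$. Summing over the $\ell/d$ possible positions gives (P3).

For $0<j<\ell$, call two words $j$-\emph{equivalent} if they have the same product and agree outside positions $j$ and $j+1$. Call $w\in\Omega(x)$ \emph{flexible} if, for every $j$, it is $j$-equivalent to at least $k^{1/8}$ words of $\Omega(x)$. The pairs which are not poor have at most $k^{7/4}$ different products, so they give at most $k^{\ell-1/4}$ equivalence classes for each $j$. By (P1), at most $(\ell\rho+o(1))\Lambda$ words of $\Omega(x)$ are therefore not flexible.

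If at least half of the words of $\Omega(x)$ ending at $z$ are flexible, let $\Omega(x,z)$ be the set of these flexible words. Otherwise let $\Omega(x,z)=\emptyset$. A $j$-equivalence class has at most one word with a given value of $w_j$, of $w_{j+1}$, or of $\pi_j$. Hence
\begin{equation}\label{flex}
\text{each letter or inner vertex occurs in at most }2\ell k^{-1/8}|\Omega(x,z)|\text{ words of }\Omega(x,z).
\end{equation}

Put $N=\lceil(1-\eta)k/\ell\rceil$. For $i=1,\ldots,N$, choose a word uniformly from the union of the sets $\Omega(x_{i-1},z)$ with $z\notin\{x_0,\ldots,x_{i-1}\}$, and let $x_i$ be its end. By (P1) and (P2), the number of choices is at least
\[
\big(1-2\ell\rho-3/(\sigma\ell)-o(1)\big)\Lambda\geq(1-\xi)\Lambda .
\]
We keep only the stations $x_i$, and put $\Omega_i=\Omega(x_{i-1},x_i)$.

Call letters and inner vertices \emph{resources}. For a set $X$ of one or two resources, let $\mu_i(X)$ be the proportion of words of $\Omega_i$ which use all of $X$. Given the labels and $x_0,\ldots,x_{i-1}$, the expectation of $\mu_i(X)$ equals the probability that the $i$-th chosen word uses $X$. If $|X|=1$, then by (P2) and (P3) these conditional expectations sum to at most $1-4\xi$. If $|X|=2$, only $O(k^{\ell-2})$ words use $X$, unless $X$ consists of a letter $c$ and the vertex $x_{i-1}c$. This exception occurs for at most one $i$, and then involves $O(k^{\ell-1})$ words. So in this case the sum is $O(1/k)$.

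Denote these two bounds by $E_X$. By \eqref{flex}, $0\leq\mu_i(X)\leq\omega:=2\ell k^{-1/8}$. Since $e^y\leq1+(1+\xi)y$ on $[0,\xi]$, taking exponential moments step by step gives
\[
\PP\Big(\sum_i\mu_i(X)>(1+\xi)E_X+k^{-1/10}\Big)\leq\exp\big(-\xi k^{-1/10}/\omega\big)=\exp(-\Omega(k^{1/40})).
\]
We apply this to each $X$ from the first step $i$ at which some word of $\Omega(x_{i-1})$ uses it. Only $k^{O(1)}$ sets ever arise. So whp $\sum_i\mu_i(X)$ is at most $1-2\xi$ for all single resources, and at most $2k^{-1/10}$ for all pairs.

Form a multi-hypergraph on the indices $1,\ldots,N$ and the resources. For each $w\in\Omega_i$, take the edge consisting of $i$ and the resources of $w$, with multiplicity $\lceil k^{\ell+1}/|\Omega_i|\rceil$. Indices have degree at least $k^{\ell+1}$, resources have degree at most $D=(1-\xi)k^{\ell+1}$, and all codegrees are $O(k^{-1/10}D)$. Theorem \ref{DP}, with $r=2\ell$ and $b=1/(20(\ell+1))$, selects one word from each $\Omega_i$ with no resource repeated. Their concatenation is the required path.
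\end{proof}

\subsection{The Matching Approach for Dense Sets}
A set which almost fills a finite group is not thin, and we need a separate construction with polynomially small errors. As in \cite{APS,BFMPY,BBKMM}, we build a few long paths and join them through a random reserve.

\begin{prop}\label{dense}
There is an absolute constant $\gamma\in(0,\alpha/200]$ with the following property. Suppose that $k+k^{1-\gamma}\leq n=|G|\leq1.001k$, and put $q=k^{-\gamma}/10$. Let $R\subseteq S$ be balanced with $|R|\leq3q^{10}k$. Then whp there is a path which has all its labels greater than $q$, uses no letter of $R$, and omits at most $q^{13}k$ letters of $S'=S\setminus R$.
\end{prop}
\begin{proof}
Put $\ell=4\lceil k^{100\gamma}\rceil$, $\lambda=q^{14}$ and $\nu_i=(1+\ell^{-2})^i(1-2\lambda)|S'|/\ell$. Let $G_0=G$ if $d=1$, and let $G_0$ be the even subgroup if $d=2$. Fix a first class, and let $G_i$ be the coset $G_0\pi_i$ reached by an alternating word of length $i$. Then $G_4=G_\ell=G_0$, and each coset occurs at most $\ell/d+1$ times among $G_0,\ldots,G_\ell$.

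Since $(\ell+d)\nu_\ell\leq(1-2q)n$, we can use the labels greater than $2q$ to define disjoint random sets $V_i\subseteq G_i$ of expected sizes $\nu_i$, for $0\leq i\leq\ell$. Let $Q$ be the set of vertices with labels in $(q,2q]$. Since $\ell\nu_\ell\leq(1-\lambda)|S'|$, we can also distribute the letters of $S'$ independently among disjoint sets $C_0,\ldots,C_\ell$, possibly leaving some out, as follows. The set $C_0$ is $\lambda$-random. For $i\geq1$, the set $C_i$ is a random subset of the class of position $i$, of expected size $\nu_i$.

Fix $i\geq1$ and consider the triples $(x,c,xc)\in V_{i-1}\times C_i\times V_i$. Codegrees are at most $1$. Whp, for all $i$ and up to an error $n^{0.6}$, the degrees in $V_{i-1}$ equal $d\nu_i^2/n$, while those in $C_i$ and $V_i$ equal $d\nu_{i-1}\nu_i/n\geq n^{0.9}$. The former exceed the latter by a factor of at least $1+\ell^{-2}/2$. If $\gamma$ is small, Theorem \ref{DP} with $r=3$ and $b=1/2$ gives a matching which covers $V_{i-1}$.

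These matchings contain $|V_0|$ paths of length $\ell$, with ends in $G_0$, which share no vertex or letter. Whp $(1-\lambda)\nu_0\leq|V_0|\leq2k/\ell$, so the paths omit at most $3\lambda k\leq q^{13}k$ letters of $S'$.

We join them in a row by paths of length $4$. Given distinct $x,y\in G_0$, choose intermediate vertices uniformly in $G_1,G_2,G_3$. Each of the four steps lies in the required class of $S'$ with probability at least $0.99$. So there are at least $n^3/10$ connecting paths, and each letter or intermediate vertex lies in $O(n^2)$ of them. By the bounded differences inequality, whp for all $x,y$ at least $\lambda^4q^3n^3/20$ of them have their letters in $C_0$ and their intermediate vertices in $Q$. Earlier connections exclude only $O(n^3/\ell)=o(q^{59}n^3)$ of these, so the connections can be chosen greedily.
\end{proof}

\section{From Long Paths to Sequencings}
We first combine the results of the previous two sections.

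\begin{thmA}
There are absolute constants $\gamma>0$ and $k_1$ such that every $S\subseteq G\setminus\{1\}$ of size $k\geq k_1$, with $|\langle S\rangle|\geq k+k^{1-\gamma}$, has a sequencing. If $S$ is balanced, it has an alternating parity sequencing.
\end{thmA}
\begin{proof}
Assume that $G=\langle S\rangle$, and take $\gamma$ from Proposition \ref{dense}. By Proposition \ref{thin}, choose $\eps_1$ so that balanced $(1/100)$-far sets are $\eps_1$-thin. Put $q_*=\min(q_0,\eps_1/4)$ and $\eps=q_*^{14}$. Then choose $\eps_2$ so that balanced $(\eps/2)$-far sets are $\eps_2$-thin. In each of three cases we choose $q$, take $R$ from Proposition \ref{complete}, and supply the exploration which that proposition requires. The letter $c_0$ matters only in Case 2.

\medskip
CASE 1: $S$ is $\eps$-far. Take $q=\min(q_0,\eps_2/4,\eps/6)$ and $U=S$. The set $S\setminus R$ is $(\eps/2)$-far, and hence $\eps_2$-thin. Whp $U$ contains a station. Starting there, apply Proposition \ref{bulk} to $S\setminus R$, with $\eta=q^{13}$.

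\medskip
CASE 2: $|S\triangle H|\leq\eps k$ for a finite subgroup $H$, and some $c_0\in S$ lies outside $H$. Take $q=q_*$ and $U=H$, and let $R$ avoid $c_0$. Removing at most $2\eps k$ letters from $S\setminus R$ leaves a balanced subset of $H$. Split it into balanced sets $S^-$ and $S^+$ with $|S^-|=0.4|H|+O(1)$. Then $0.59|H|\leq|S^+|\leq0.61|H|$.

Both $(S^-)^{-1}$ and $S^+$ are $(1/100)$-far. Indeed, a subgroup $K$ witnessing the contrary would have more than half of its elements in $H$, and so would be a subgroup of $H$. But $|K|/|H|$ would lie in $[0.39,0.41]\cup[0.58,0.62]$, against Lagrange's theorem.

Whp there is $x\in H$ such that $x$ and $xc_0$ are both stations. Apply Proposition \ref{bulk} twice, with $\eps_1$ and $\eta=q^{14}$: to $(S^-)^{-1}$ from $x$, and to $S^+$ from $xc_0$. If $d=2$, start both paths with the parity opposite to that of $c_0$. The paths lie in the different cosets $H$ and $xc_0H$, so they are disjoint. Reverse the first one, and join it to the second by the letter $c_0$. The resulting path starts in $H$, and omits at most $(2\eps+\eta)k\leq q^{13}k$ letters of $S\setminus R$.

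\medskip
CASE 3: $|S\triangle H|\leq\eps k$ for a finite subgroup $H\supseteq S$. Then $|G|\leq1.001k$. Take $q=k^{-\gamma}/10$ and $U=G$, read all the labels, and apply Proposition \ref{dense}.

\medskip
In each case Proposition \ref{complete} gives an alternating sequencing. This is the first assertion when $d=1$, and the second when $d=2$.
\end{proof}

For the remaining sets we recall a consequence of the random Hall--Paige theorem of M\"uyesser and Pokrovskiy.

\begin{thm}[{\cite[Theorem 6.9]{MP}, \cite[Appendix A]{BBKMM}}]\label{MP}
Fix $\gamma'>0$. Let $G$ be a group of sufficiently large order $n$, and let $S\subseteq G\setminus\{1\}$ have size $k\geq n-n^{1-\gamma'}$. Unless $G$ is abelian and the product of $S$ is $1$, the set $S$ has an ordering for which $s_0,s_1,\ldots,s_k$ are all distinct.
\end{thm}

The range $\gamma'\geq1/2$ is treated in \cite{MP}, and the argument is extended to every $\gamma'>0$ in \cite[Appendix A]{BBKMM}. We quote the result in the form in which it is proved there, namely as a path which uses all of $S$ and joins two distinct vertices whose quotient agrees with the product of $S$ modulo $[G,G]$. The statement displayed in \cite{BBKMM} records only the consequence for valid orderings.

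\begin{thmB}
There is an absolute constant $k_0$ such that, for any group $G$, every subset of $G\setminus\{1\}$ of finite size $k\geq k_0$ is sequenceable.
\end{thmB}
\begin{proof}
Let $S$ be such a subset, and assume that $G=\langle S\rangle$. By Theorem \ref{th:room}, we may suppose that $n=|G|<k+k^{1-\gamma}$. Then $k-1\geq n-n^{1-\gamma/2}$. Theorem \ref{MP} gives a sequencing unless $G$ is abelian and the product of $S$ is $1$. In that case pick $c\in S$, and apply Theorem \ref{MP} to $S\setminus\{c\}$, whose product is $c^{-1}\neq1$. Appending $c$ gives an ordering whose only coincidence is $s_k=s_0$.
\end{proof}

\begin{rem}
Some lower bound on $k$ is needed in Theorem \ref{th:main}, since the five non-identity elements of the dihedral group of order $6$ have no sequencing. We have not tried to estimate $k_0$. Theorem \ref{MP} gives no control on parities, so we leave open the existence of alternating parity sequencings when $|\langle S\rangle|<k+k^{1-\gamma}$.
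\end{rem}

\end{document}
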